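\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\SP}{\mathcal{SP}}
\newcommand{\pf}{+_{F}}
\newcommand{\hp}{\widehat{p}}
\newcommand{\hq}{\widehat{q}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Loop spaces and universal Schur $P$- and $Q$-functions]
{A short proof of the Nakagawa--Naruse theorem on the loop spaces of classical groups and the universal Schur $P$- and $Q$-functions}
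\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Nakagawa and Naruse. It realizes the complex bordism and cobordism Hopf algebras of $\Omega Sp$ and $\Omega_0SO$ as rings of symmetric functions, with the universal Schur $P$- and $Q$-functions and their duals as bases. One count of ranks determines both homology rings. The two rings of $\LL$-supersymmetric series are then seen directly to be their linear duals, and one unitriangularity argument yields all four bases together with the Cauchy identities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $SU$, $Sp$ and $SO$ for the stable special unitary, symplectic and special orthogonal groups, $\Omega$ for based loops, and $\Omega_0$ for the component of the constant loop. The homology Hopf algebras of $\Omega SU$, $\Omega Sp$ and $\Omega_0SO$ go back to Bott \cite{Bot58}, whose periodicity theorem identifies these spaces with $BU$, $Sp/U$ and $SO/U$. The cohomology of the first is the ring of symmetric functions. By Pragacz \cite{Pra91} and J\'ozefiak \cite{Joz91}, the other two give the subrings spanned by Schur's $Q$- and $P$-functions.

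In generalized homology, $\Omega Sp$ was treated by Kono--Kozima \cite{KK78}, Clarke \cite{Cla81} and Kozima \cite{Koz83}, and $SO/U$ by Baker \cite{Bak86}. On the combinatorial side, Ikeda--Naruse \cite{IN13} introduced $K$-theoretic $P$- and $Q$-functions and, extending a theorem of Pragacz, described their spans by a cancellation property. Nakagawa--Naruse \cite{NN16} joined these two subjects over the Lazard ring $\LL=MU_*$. They defined universal Schur functions $P^\LL_\lambda$, $Q^\LL_\lambda$ and dual functions $\hp^\LL_\lambda$, $\hq^\LL_\lambda$, indexed by strict partitions. Their main theorem \cite[Theorem 5.8]{NN16} gives isomorphisms of Hopf algebras
\begin{align*}
MU_*(\Omega Sp)&\cong\bigoplus_\lambda\LL\,\hp^\LL_\lambda,&
MU^*(\Omega Sp)&\cong\Gamma^\LL_+(\x)=\prod_\lambda\LL\,Q^\LL_\lambda,\\
MU_*(\Omega_0SO)&\cong\bigoplus_\lambda\LL\,\hq^\LL_\lambda,&
MU^*(\Omega_0SO)&\cong\Gamma^\LL(\x)=\prod_\lambda\LL\,P^\LL_\lambda,
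\end{align*}
where $\Gamma^\LL(\x)$ and $\Gamma^\LL_+(\x)$ are defined by cancellation properties. It also gives generators and relations for three of the four rings. The full statement is Theorem \ref{thm:main} below.

The topological half of the proof in \cite{NN16} uses Bott's generating varieties, his presentation of $H_*(\Omega_0SO)$, and the calculations of Kono--Kozima and Clarke for $\Omega Sp$. The algebraic half follows \cite{Pra91,IN13}. It sets up universal Schur functions of type $A$, proves a basis theorem for them and a factorization formula, and then inducts on the number of variables; linear independence comes from Pragacz's theorem. A further argument with coproducts treats the dual functions. The companion note \cite{NN18} appeals to the same induction, and we know of no other proof of the theorem.

The proof given here needs none of these ingredients. It has three steps.
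\begin{itemize}
\item Two Bott fibrations give the ranks of $MU_*(\Omega Sp)$ and $MU_*(\Omega_0SO)$. Comparing ranks identifies these with two explicit rings of symmetric functions and gives their presentations.
\item A symmetric series is a linear form on $\LL[h_1,h_2,\ldots]$, and the cancellation property says exactly that this form kills the relations of $MU_*(\Omega_0SO)$. So $\Gamma^\LL(\x)$ is the dual of that ring before any basis has been found. A short integrality lemma does the same for $\Gamma^\LL_+(\x)$ and $MU_*(\Omega Sp)$.
\item The leading monomial of $P^\LL_\lambda$ and of $Q^\LL_\lambda$ is $\x^\lambda$. Hence these functions pair unitriangularly with monomials in the homology generators. This gives the four bases and the Cauchy identities at once.
\end{itemize}
From topology we quote only standard facts on $MU$ and $BU$ and two theorems of Bott, all stated in Section \ref{sec:top}. We quote no result about Schur $P$- or $Q$-functions, not even in the classical case.

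Several of the individual arguments are old, and we include them for completeness. The homology of the Bott fibrations is classical \cite{Car60}, and the symplectic one is also used in \cite{NN16}. Proposition \ref{prop:KK} is the formula of Kono--Kozima, proved in Clarke's way. Straightening followed by Euler's partition identity is Macdonald's treatment of the additive case \cite[III, \S8]{Mac95}. Lemma \ref{lem:cancel} is the termwise computation of \cite{Iva97,IN13,NN16}. In the additive case, the description of the ring of $Q$-functions as the annihilator of an ideal is an instance of the odd subalgebras of Aguiar--Bergeron--Sottile \cite{ABS06}; for the $K$-theoretic Hopf algebras and their pairings see Marberg \cite{Mar22}. The leading monomial of $P_\lambda$ is well known, and Tan \cite[Proposition 4.1]{Tan26} has used it to obtain a basis of the additive cancellation ring in odd characteristic. What we add is the arrangement: ranks replace the topological calculations, and duality is proved over $\LL$ before the basis theorems and then used to derive them.

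Section \ref{sec:top} contains the topology, and Section \ref{sec:rings} the comparison of ranks. Section \ref{sec:PQ} treats supersymmetric series and the functions $P^\LL_\lambda$, $Q^\LL_\lambda$. Section \ref{sec:dual} completes the proof and deduces the versions for other complex oriented theories and for the factorial functions.

\section{$MU$-homology of $\Omega Sp$ and $\Omega_0SO$}\label{sec:top}

\subsection{The Lazard ring}
We halve all topological degrees. Then $\LL=MU_*$ is a polynomial ring over $\Z$ with one generator in each positive degree, and it carries the universal formal group law $u\pf v$ (see \cite[Part II]{Ada74}). Let $\ol t=-t+\cdots$ be the formal inverse and $[2](t)=t\pf t=2t+\cdots$. Since $u\pf\ol v$ vanishes at $u=v$,
\begin{equation}\label{eq:unit}
u\pf\ol v=(u-v)(1+\text{higher terms}).
\end{equation}
In particular, $[2](t)$ and $t-\ol t$ differ by a unit factor.

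All modules are graded. We write $M^\vee$ for the graded dual $\Hom_\LL(M,\LL)$ and $M_\Q$ for $\Q\otimes M$. The variables $t,x_i$ have degree $-1$, and $T,y_j$ have degree $1$. A power series, or an element of a direct product, is understood to be a finite sum of homogeneous ones.

The \emph{rank series} of $M$ is $\rk M=\sum_d(\operatorname{rank}_\Z M_d)\,s^d$. Put
\[
N=\rk\LL\cdot\prod_{k\ge1}(1+s^k)
=\rk\LL\cdot\prod_{k\ge1}\frac{1-s^{2k}}{1-s^k}
=\rk\LL\cdot\prod_{k\text{ odd}}\frac1{1-s^k}.
\]
Let $\SP$ be the set of strict partitions, graded by size. Then $N$ is the rank series of the free $\LL$-module on $\SP$, and also that of a polynomial $\LL$-algebra with one generator in each positive odd degree. For a sequence $z_1,z_2,\ldots$ and a partition $\mu$ of length $\ell(\mu)$, we set $z_{[\mu]}=z_{\mu_1}\cdots z_{\mu_{\ell(\mu)}}$.

\subsection{The loop space on $SU$}
Call a space $Y$ \emph{even} if $H_*(Y;\Z)$ is free, of finite type, and zero in odd dimensions. Its Atiyah--Hirzebruch spectral sequences then collapse. Thus $MU_*(Y)$ is a free $\LL$-module with a natural filtration, finite in each degree, whose associated graded module is $\LL\otimes H_*(Y)$. Moreover $MU^*(Y)=MU_*(Y)^\vee$, and the K\"unneth formula holds. We use the following theorems of Bott \cite{Bot56,Bot59}.
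\begin{enumerate}
\item[(B1)] The spaces $\Omega Sp$ and $\Omega_0SO$ are even.
\item[(B2)] Multiplication by a generator $\omega\in\tilde K(S^2)$ gives an equivalence of H-spaces $BU\simeq\Omega SU$. There are also equivalences $\Omega_0^2(SO/U)\simeq\Omega_0(U/Sp)\simeq BSp$.
\end{enumerate}

Let $\Lambda=\Lambda_\LL(\y)=\LL[h_1,h_2,\ldots]$ be the ring of symmetric functions in $\y=(y_1,y_2,\ldots)$ over $\LL$, where
\[
H(t)=\sum_{k\ge0}h_kt^k=\prod_j\frac1{1-ty_j}.
\]
Its coproduct is $H(t)\mapsto H(t)\otimes H(t)$. By (B2) and \cite[Part II, \S4]{Ada74}, we have $MU_*(\Omega SU)=\Lambda$ as Hopf algebras. Here $h_k$ is the image of $\beta_k\in MU_*(\C P^\infty)$, the $\beta_k$ being dual to the powers of the orientation class. Hence $MU^*(\Omega SU)=\Lambda^\vee$. We identify $f\in\Lambda^\vee$ with the symmetric series
\begin{equation}\label{eq:series}
f(\x)=\langle f,H(x_1)H(x_2)\cdots\rangle=\sum_\mu\langle f,h_{[\mu]}\rangle\,m_\mu(\x),
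\end{equation}
where $m_\mu$ is the monomial symmetric function. In this way $\Lambda^\vee$ becomes the ring $\Lambda^\LL(\x)=\LL[[e_1,e_2,\ldots]]$ of all symmetric series, with its usual product and the coproduct $f\mapsto f(\x,\x')$. As usual, $e_k$ is the $k$th elementary symmetric function.

\subsection{The loop spaces on $Sp$ and $SO$}
Extension and restriction of scalars give loop maps
\[
\Omega SU\xrightarrow{\Omega q}\Omega Sp\xrightarrow{\Omega c}\Omega SU,
\qquad
\Omega SU\xrightarrow{\Omega r}\Omega_0SO\xrightarrow{\Omega c}\Omega SU.
\]

\begin{lem}\label{lem:top}\quad
\begin{enumerate}
\item $\rk MU_*(\Omega Sp)=\rk MU_*(\Omega_0SO)=N$.
\item $(\Omega r)_*:\Lambda\to MU_*(\Omega_0SO)$ is surjective.
\item $(\Omega c)_*:MU_*(\Omega Sp)\to\Lambda$ is injective, with torsion-free cokernel.
\end{enumerate}
\end{lem}

\begin{proof}
Loop the fibrations $U\to SO\to SO/U$ and $Sp\to U\to U/Sp$, and take identity components. Since $\Omega_0U\simeq\Omega SU$, (B2) gives fibration sequences
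\[
BSp\longrightarrow\Omega SU\xrightarrow{\Omega r}\Omega_0SO,
\qquad
\Omega Sp\xrightarrow{\Omega c}\Omega SU\longrightarrow BSp.
\]
The bases are simply connected, and the bases and fibres are even. So both Serre spectral sequences collapse. In integral homology, therefore, each projection is surjective and each fibre inclusion is injective with free cokernel. Also, $H_*(\Omega Sp)$ and $H_*(\Omega_0SO)$ both have rank series
\[
\frac{\rk H_*(BU)}{\rk H_*(BSp)}=\prod_{k\ge1}\frac{1-s^{2k}}{1-s^k}.
\]
Tensoring with $\LL$ proves the three assertions for the associated graded modules, and hence for the modules themselves.
\end{proof}

\begin{prop}[Kono--Kozima \cite{KK78}, Clarke \cite{Cla81}]\label{prop:KK}
Both $\Omega(cq)_*$ and $\Omega(cr)_*$ are equal to the Hopf algebra endomorphism
\[
\theta:\Lambda\longrightarrow\Lambda,\qquad H(t)\longmapsto H(t)/H(\ol t).
\]
\end{prop}

\begin{proof}
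Both $cq$ and $cr$ send a complex vector bundle $V$ to $V\oplus\ol V$. Since $\ol\omega=-\omega$, their loop maps act on $[\C P^n,\Omega SU]=\tilde K(S^2\wedge\C P^n)$ by $\omega\xi\mapsto\omega(\xi-\ol\xi)$.

A map $g:\C P^n\to BU$ defines the class $\sum_kg_*(\beta_k)t^k$ in the ring $(MU\wedge BU_+)^*(\C P^n)=\Lambda[t]/(t^{n+1})$. Adding maps multiplies their classes, and composing with the conjugation of $\C P^n$ replaces $t$ by $\ol t$. The standard map $\xi$ has class $H(t)$, so $\xi-\ol\xi$ has class $H(t)/H(\ol t)$. As $n$ is arbitrary, the formula follows.
\end{proof}

\section{Rings of $MU$-(co)homology Schur $P$- and $Q$-functions}\label{sec:rings}

\subsection{The homology rings}
The series $H(t)-H(\ol t)$ is divisible by $t-\ol t$, hence by $[2](t)$. This justifies the following definition from \cite{NN16}.

\begin{defn}
Define $\hq_k,\hp_k\in\Lambda$ by
\[
\hq(t)=\sum_{k\ge0}\hq_kt^k=\frac{H(t)}{H(\ol t)}=1+[2](t)\,\hp(t),
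\qquad \hp(t)=\sum_{k\ge1}\hp_kt^{k-1}.
\]
Let $A$ and $B$ be the $\LL$-subalgebras of $\Lambda$ generated by the $\hq_k$ and by the $\hp_k$, respectively.
\end{defn}

In \cite{NN16}, $A$ is written $\Gamma^{MU}_*$ or $\Gamma^+_\LL(\y)$, and $B$ is written ${\Gamma'}^{MU}_*$ or $\Gamma_\LL(\y)$. Comparing coefficients gives
\begin{equation}\label{eq:qp}
\hq_k\in2\hp_k+\LL\,\hp_{k-1}+\cdots+\LL\,\hp_1\qquad(k\ge1).
\end{equation}
Thus $\theta(\Lambda)=A\subset B$ and $A_\Q=B_\Q$. Let $I\subset\Lambda$ be the ideal generated by the coefficients of $H(t)H(\ol t)-1$. Since $\hq(t)\hq(\ol t)=1$, we have $\theta(I)=0$.

We order partitions as follows: $\mu\prec\nu$ if $|\mu|<|\nu|$, or if $|\mu|=|\nu|$ and $\mu$ is lexicographically \emph{greater} than $\nu$. This is a total order in which each partition has finitely many predecessors.

\begin{lem}[Straightening]\label{lem:str}
Modulo $I$, each $h_{[\nu]}$ is an $\LL$-linear combination of the $h_{[\lambda]}$ with $\lambda\in\SP$ and $\lambda\preceq\nu$.
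\end{lem}

\begin{proof}
For $i\ge1$, the coefficient of $t^{2i}$ in $H(t)H(\ol t)$ is $(-1)^i$ times
\begin{equation}\label{eq:quad}
h_i^2+2\sum_{j=1}^i(-1)^jh_{i+j}h_{i-j},
\end{equation}
plus a combination of products $h_kh_l$ with $k+l<2i$. If the part $i$ is repeated in $\nu$, we solve this relation for $h_i^2$. This expresses $h_{[\nu]}$ modulo $I$ through the $h_{[\mu]}$ with $\mu\prec\nu$. Now use induction.
\end{proof}

\begin{prop}\label{prop:AB}
We have $\rk A=\rk B=N$. Moreover:
\begin{enumerate}
\item $\ker\theta=I$, that is, $A=\LL[\hq_1,\hq_2,\ldots]/(\hq(t)\hq(\ol t)=1)$. The $\hq_{[\lambda]}$ with $\lambda\in\SP$ form an $\LL$-basis of $A$.
\item $B$ is the polynomial algebra $\LL[\hp_1,\hp_3,\hp_5,\ldots]$, and it is a direct summand of the $\LL$-module $\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
By definition, $\hq_k\in(1-(-1)^k)h_k+\LL[h_1,\ldots,h_{k-1}]$. For odd $k$, \eqref{eq:qp} then gives $\hp_k\in h_k+\LL[h_1,\ldots,h_{k-1}]$. So $\Lambda$ is the polynomial algebra on $\hp_1,h_2,\hp_3,h_4,\ldots$, and $B'=\LL[\hp_1,\hp_3,\ldots]$ is a direct summand with rank series $N$. Since $B'\subset B$, we get $\rk A=\rk B\ge N$ coefficientwise.

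On the other hand, Lemma \ref{lem:str} gives surjections
\[
\bigoplus_{\lambda\in\SP}\LL\,h_{[\lambda]}\longrightarrow\Lambda/I\overset{\theta}{\longrightarrow}A,
\]
whose source is torsion-free with rank series $N$. Both are therefore bijective. This proves (1) and $\rk A=\rk B=N$. Finally, $B/B'$ is a subgroup of rank zero in the torsion-free group $\Lambda/B'$, so $B=B'$.
\end{proof}

\subsection{Identification of the homology rings}

\begin{prop}\label{prop:id}
The maps $(\Omega c)_*$ give isomorphisms $MU_*(\Omega_0SO)\cong A$ and $MU_*(\Omega Sp)\cong B$. Under them, $(\Omega r)_*$ and $(\Omega q)_*$ become $\theta:\Lambda\to A$ and $\theta:\Lambda\to B$.
\end{prop}

\begin{proof}
We use Lemma \ref{lem:top} and Propositions \ref{prop:KK} and \ref{prop:AB}. The image of $MU_*(\Omega_0SO)$ is $\theta(\Lambda)=A$. The source is torsion-free and has the same rank series as $A$, so the map is injective.

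The module $MU_*(\Omega Sp)$ maps isomorphically onto some $M\subset\Lambda$ containing $A$. Since $B/A$ is torsion and $\Lambda/M$ is torsion-free, $B\subset M$. Since $\rk B=\rk M$ and $\Lambda/B$ is torsion-free, $B=M$.
\end{proof}

\subsection{The cohomology rings}
By duality, $MU^*(\Omega_0SO)=A^\vee$ and $MU^*(\Omega Sp)=B^\vee$. Both $(\Omega r)^*$ and $(\Omega q)^*$ are given by $\varphi\mapsto\varphi\circ\theta$, and both are injective because $\theta(\Lambda)_\Q=A_\Q=B_\Q$. The ring ${\Gamma'}^*_{MU}$ of \cite{NN16} is $A^\vee$ by definition. For $B^\vee$ there is also a presentation. Put
\[
e(T)=\prod_i(1+x_iT),\qquad \ol e(T)=\prod_i(1+\ol x_iT),
\]
\[
\tq(T)=\sum_{k\ge0}\tq_kT^k=\frac{e(T)}{\ol e(T)},\qquad \ol{\tq}(T)=\frac{\ol e(T)}{e(T)}.
\]
Let $\Gamma^*_{MU}\subset\Lambda^\LL(\x)$ be the ring of power series in the $\tq_k$. Let $J\subset\Lambda^\LL(\x)$ be the closure, for coefficientwise convergence, of the ideal generated by the coefficients of $e(T)\ol e(T)-1$.

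\begin{prop}\label{prop:coh}
The image of $(\Omega q)^*$ is $\Gamma^*_{MU}$. The transpose $\theta^\vee:\Lambda^\vee\to\Lambda^\vee$ sends $e(T)$ to $\tq(T)$ and $\ol e(T)$ to $\ol{\tq}(T)$, and its kernel is $J$. In this sense
\[
\Gamma^*_{MU}=\LL[[\tq_1,\tq_2,\ldots]]/(\tq(T)\ol{\tq}(T)=1).
\]
\end{prop}

\begin{proof}
Under \eqref{eq:series}, an algebra homomorphism $H(t)\mapsto g(t)$ corresponds to $\prod_ig(x_i)$. Composing it with $\theta$ replaces $g(t)$ by $g(t)/g(\ol t)$. Taking $g(t)=1+tT$ and $g(t)=1+\ol tT$, with coefficients in $\LL[T]$, gives the two formulas. As $\theta^\vee$ is a continuous ring homomorphism, it kills $J$ and has image $\Gamma^*_{MU}$. This is also the image of $(\Omega q)^*$, since every linear form on the summand $B$ extends to $\Lambda$.

The part of lowest order in $\x$ of the coefficient of $T^{2i}$ in $e(T)\ol e(T)$ is, up to sign, \eqref{eq:quad} with $e$ in place of $h$. Straightening in one $\x$-degree after another, we see that every series is congruent modulo $J$ to a sum $\sum_{\lambda\in\SP}\gamma_\lambda e_{[\lambda]}$ with $\gamma_\lambda\in\LL$. To prove $\ker\theta^\vee=J$, it thus suffices to show that the lowest-order parts of the $\tq_{[\lambda]}$, $\lambda\in\SP$, are linearly independent. After renaming the variables, they are the reductions of the $\hq_{[\lambda]}$ modulo $\LL_{>0}$; both are products of coefficients of $\prod_i(1+x_iT)/(1-x_iT)$. These reductions are independent over $\Q$, because the $\hq_{[\lambda]}$ form a basis of the direct summand $B_\Q$ of $\Lambda_\Q$. So they are independent over every torsion-free ring.
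\end{proof}

\section{Universal Schur $P$- and $Q$-functions}\label{sec:PQ}

\subsection{$\LL$-supersymmetric series}

\begin{defn}[\cite{NN16}]
Let $\Gamma^\LL(\x)$ be the ring of all $f\in\Lambda^\LL(\x)$ such that $f(t,\ol t,\x)=f(\x)$. Its elements are called \emph{$\LL$-supersymmetric}. Let $\Gamma^\LL_+(\x)$ be the subring of those for which, in addition, $[2](t)$ divides $f(t,\x)-f(\x)$.
\end{defn}

Call a power series over $\LL_\Q$ \emph{integral} if its coefficients lie in $\LL$.

\begin{lem}\label{lem:int}
Let $G\in\LL_\Q[[t_1,\ldots,t_n]]$ with $n\ge2$. If $[2](t_1)G$ and $[2](t_2)G$ are integral, then so is $G$.
\end{lem}

\begin{proof}
Reduce the coefficients of $G$ to the $\LL$-module $\LL_\Q/\LL$. The resulting series is killed by $[2](t_1)$ and by $[2](t_2)$. Suppose it is nonzero, and let $G_0\neq0$ be the coefficient of the lowest power of $t_2$ in it. Then $2G_0=0$ and $[2](t_1)G_0=0$. By the first equation, $G_0$ is a series over $\frac12\LL/\LL\cong\LL/2\LL$. But $\LL/2\LL$ is a domain, and $[2](t_1)$ is nonzero modulo $2$, as one sees by specializing to the law $u+v+uv$. This contradicts the second equation.
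\end{proof}

The \emph{Cauchy kernel} is
\begin{equation}\label{eq:Delta}
\Delta=\Delta(\x;\y)=\prod_{i,j}\frac{1-\ol x_iy_j}{1-x_iy_j}
=\prod_i\hq(x_i)=\sum_\mu m_\mu(\x)\,\hq_{[\mu]}.
\end{equation}
Linear forms will be applied to series coefficientwise. By \eqref{eq:series}, the series attached to $\varphi\circ\theta$ is $\varphi(\Delta)$.

\begin{prop}[Duality]\label{prop:dual}
The map $\varphi\mapsto\varphi(\Delta)$ gives isomorphisms $A^\vee\cong\Gamma^\LL(\x)$ and $B^\vee\cong\Gamma^\LL_+(\x)$.
\end{prop}

\begin{proof}
For $f\in\Lambda^\vee$, formula \eqref{eq:series} gives
\[
f(t,\ol t,\x)-f(\x)=\bigl\langle f,\ (H(t)H(\ol t)-1)\,H(x_1)H(x_2)\cdots\bigr\rangle .
\]
So $f$ is $\LL$-supersymmetric if and only if it kills $I=\ker\theta$. This is the first isomorphism.

Let $\varphi\in A^\vee$ and $f=\varphi(\Delta)$. Extend $\varphi$ to a linear map $A_\Q=B_\Q\to\LL_\Q$. We must show that $f\in\Gamma^\LL_+(\x)$ if and only if $\varphi(B)\subset\LL$. We have
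\[
f(t,\x)-f(\x)=[2](t)\,\varphi\bigl(\hp(t)\Delta\bigr),
\]
and the coefficients of $\Delta$ span $A$. Hence $f\in\Gamma^\LL_+(\x)$ if and only if $\varphi(\hp(t)a)$ is integral for all $a\in A$. This certainly holds if $\varphi(B)\subset\LL$.

Conversely, assume that it holds. We show by induction on $n\ge1$ that
\[
G=\varphi\bigl(\hp(t_1)\cdots\hp(t_n)\,a\bigr)
\]
is integral for all $a\in A$. Let $n\ge2$. Multiplication by $[2](t_i)$ replaces $\hp(t_i)$ by $\hq(t_i)-1$, whose coefficients lie in $A$. So each $[2](t_i)G$ is integral by induction, and $G$ is integral by Lemma \ref{lem:int}. Taking $a=1$ gives $\varphi(B)\subset\LL$.
\end{proof}

For $f=\varphi(\Delta)$ and $a\in A_\Q$ we write $[f,a]=\varphi(a)$. By \eqref{eq:Delta},
\begin{equation}\label{eq:coef}
[f,\hq_{[\mu]}]\ \text{ is the coefficient of $m_\mu$ in $f$.}
\end{equation}

\subsection{Definition and leading terms of $P^\LL_\lambda$, $Q^\LL_\lambda$}
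Let $\x_n=(x_1,\ldots,x_n)$. Given power series $g_1(t),\ldots,g_\ell(t)$, put
\begin{equation}\label{eq:S}
S(\x_n)=\sum_{i_1,\ldots,i_\ell}\ \prod_{k=1}^\ell\Biggl(g_k(x_{i_k})
\prod_{j\notin\{i_1,\ldots,i_k\}}\frac{x_{i_k}\pf x_j}{x_{i_k}\pf\ol x_j}\Biggr).
\end{equation}
All indices lie in $\{1,\ldots,n\}$, and the sum is over sequences of distinct indices. We say that a summand \emph{selects} the variables $x_{i_1},\ldots,x_{i_\ell}$. By \eqref{eq:unit}, the product of $S$ and $\prod_{i<j}(x_i-x_j)$ is a power series. It is antisymmetric, so $S$ is a symmetric power series.

\begin{defn}[{\cite[Definition 4.1]{NN16}}]
Let $\lambda\in\SP$ have length $\ell$. Then $P^\LL_\lambda(\x_n)$ is the series \eqref{eq:S} with $g_k(t)=t^{\lambda_k}$, and $Q^\LL_\lambda(\x_n)$ is the series \eqref{eq:S} with $g_k(t)=[2](t)\,t^{\lambda_k-1}$.
\end{defn}

In \cite{NN16} the sum is taken over the symmetric group and divided by $(n-\ell)!$, which amounts to the same thing.

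\begin{lem}\label{lem:cancel}\quad
\begin{enumerate}
\item $S(\x_n,t,\ol t)=S(\x_n)$.
\item Let $d(t)$ be $t$ or $[2](t)$. If $d$ divides every $g_k$, then $S(\x_n,t)\equiv S(\x_n)$ modulo $d(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No denominator vanishes under the substitution. A summand that selects $t$ or $\ol t$ contains the factor $t\pf\ol t=0$. In any other summand, the fractions involving $t$ and $\ol t$ cancel in pairs.

(2) Each denominator is a unit times some $x_i-x_j$ or $x_i-t$. Such a difference can be taken as a new variable in place of $x_i$, so it is not a zero divisor modulo $d(t)$. We may therefore reduce term by term. A summand that selects $t$ contains a factor $g_k(t)\equiv0$. In any other summand, $t$ occurs only in fractions $(x_i\pf t)/(x_i\pf\ol t)$, and these become $1$ because $\ol t\equiv t$.
\end{proof}

By (2) with $d(t)=t$, our functions are compatible with setting the last variable to zero. So they define series in $\x$, and the rest of the lemma shows that
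\begin{equation}\label{eq:member}
P^\LL_\lambda\in\Gamma^\LL(\x),\qquad Q^\LL_\lambda\in\Gamma^\LL_+(\x).
\end{equation}

\begin{lem}[Leading terms]\label{lem:lead}
The series $P^\LL_\lambda-m_\lambda$ and $Q^\LL_\lambda-2^{\ell(\lambda)}m_\lambda$ involve only the $m_\mu$ with $\mu\succ\lambda$.
\end{lem}

\begin{proof}
Take $n\ge|\lambda|$. By \eqref{eq:unit}, neither function has terms of $\x$-degree less than $|\lambda|$. The part of $P^\LL_\lambda$ of $\x$-degree $|\lambda|$ is \eqref{eq:S} for the additive law, and that of $Q^\LL_\lambda$ is $2^{\ell(\lambda)}$ times as much. Lexicographic leading terms are multiplicative, so they extend to rational functions. The leading term of $(x_i+x_j)/(x_i-x_j)$ is $1$ if $i<j$ and $-1$ otherwise. Hence a summand has leading term $\pm x_{i_1}^{\lambda_1}\cdots x_{i_\ell}^{\lambda_\ell}$. As $\lambda$ is strict, the greatest of these monomials occurs only for $(i_1,\ldots,i_\ell)=(1,\ldots,\ell)$, where the sign is positive.
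\end{proof}

\section{Dual universal Schur $P$- and $Q$-functions}\label{sec:dual}

\subsection{Basis Theorem}
A family is a \emph{formal basis} of a module of series if every element is a unique, possibly infinite, linear combination of its members. The identities \eqref{eq:Cauchy} below are the definition of the dual functions in \cite{NN16}.

\begin{theorem}[Basis Theorem]\label{thm:basis}
The $P^\LL_\lambda$ form a formal $\LL$-basis of $\Gamma^\LL(\x)$, and the $Q^\LL_\lambda$ form one of $\Gamma^\LL_+(\x)$. There are unique $\hq^\LL_\lambda,\hp^\LL_\lambda\in\Lambda$ such that
\begin{equation}\label{eq:Cauchy}
\Delta(\x;\y)=\sum_{\lambda\in\SP}P^\LL_\lambda(\x)\,\hq^\LL_\lambda(\y)
=\sum_{\lambda\in\SP}Q^\LL_\lambda(\x)\,\hp^\LL_\lambda(\y).
\end{equation}
The $\hq^\LL_\lambda$ form an $\LL$-basis of $A$, and the $\hp^\LL_\lambda$ form one of $B$. Moreover $[P^\LL_\lambda,\hq^\LL_\mu]=[Q^\LL_\lambda,\hp^\LL_\mu]=\delta_{\lambda\mu}$.
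\end{theorem}

\begin{proof}
Let $\lambda,\mu$ range over $\SP$, and let $(M,f_\lambda,u_\mu)$ stand for either
\[
(A,\ P^\LL_\lambda,\ \hq_{[\mu]})\qquad\text{or}\qquad(B,\ Q^\LL_\lambda,\ \hp_{[\mu]}).
\]
Then $u_\mu\in M$, and $[f_\lambda,M]\subset\LL$ by \eqref{eq:member} and Proposition \ref{prop:dual}. We claim that
\begin{equation}\label{eq:tri}
\text{the $u_\mu$ form an $\LL_\Q$-basis of $M_\Q$, and }
[f_\lambda,u_\mu]=\delta_{\lambda\mu}\text{ for }\mu\preceq\lambda.
\end{equation}
For $A$, this follows from Proposition \ref{prop:AB}(1), \eqref{eq:coef} and Lemma \ref{lem:lead}. It follows from the same three facts for $B$. Indeed, by \eqref{eq:qp} the difference $\hp_{[\mu]}-2^{-\ell(\mu)}\hq_{[\mu]}$ is an $\LL_\Q$-linear combination of the $\hq_{[\nu]}$ with $|\nu|<|\mu|$, and by Lemma \ref{lem:str} we may take these $\nu$ to be strict.

Define $v_\mu\in M$ recursively by
\[
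v_\mu=u_\mu-\sum_{\lambda\prec\mu}[f_\lambda,u_\mu]\,v_\lambda .
\]
By \eqref{eq:tri}, the $v_\mu$ form an $\LL_\Q$-basis of $M_\Q$, and induction on $\mu$ gives $[f_\lambda,v_\mu]=\delta_{\lambda\mu}$ for all $\lambda$. Hence every $a\in M$ is the finite sum
\begin{equation}\label{eq:expand}
a=\sum_\lambda[f_\lambda,a]\,v_\lambda,
\end{equation}
whose coefficients lie in $\LL$. So the $v_\lambda$ form an $\LL$-basis of $M$, and the $f_\lambda$ form the dual formal basis of $M^\vee$. By Proposition \ref{prop:dual}, $M^\vee$ is $\Gamma^\LL(\x)$ or $\Gamma^\LL_+(\x)$, respectively.

Applying \eqref{eq:expand} to the coefficients of $\Delta$ gives $\Delta=\sum_\lambda f_\lambda(\x)v_\lambda$. This expansion is unique by Lemma \ref{lem:lead}. Thus $v_\lambda$ is $\hq^\LL_\lambda$ in the first case and $\hp^\LL_\lambda$ in the second.
\end{proof}

\subsection{Hopf algebra structure}

\begin{theorem}[{Nakagawa--Naruse \cite[Theorem 5.8]{NN16}}]\label{thm:main}
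The maps $(\Omega c)_*$ are isomorphisms onto Hopf subalgebras of $\Lambda_\LL(\y)$:
\begin{align*}
MU_*(\Omega Sp)&\cong{\Gamma'}^{MU}_*=\Gamma_\LL(\y)
=\LL[\hp_1,\hp_3,\hp_5,\ldots]=\bigoplus_{\lambda\in\SP}\LL\,\hp^\LL_\lambda(\y),\\
MU_*(\Omega_0SO)&\cong\Gamma^{MU}_*=\Gamma^+_\LL(\y)
=\frac{\LL[\hq_1,\hq_2,\ldots]}{(\hq(t)\hq(\ol t)=1)}
=\bigoplus_{\lambda\in\SP}\LL\,\hq^\LL_\lambda(\y).
\end{align*}
The maps $(\Omega q)^*$ and $(\Omega r)^*$ are isomorphisms onto (complete) Hopf subalgebras of $\Lambda^\LL(\x)$:
\begin{align*}
MU^*(\Omega Sp)&\cong\Gamma^*_{MU}
=\frac{\LL[[\tq_1,\tq_2,\ldots]]}{(\tq(T)\ol{\tq}(T)=1)}
=\Gamma^\LL_+(\x)=\prod_{\lambda\in\SP}\LL\,Q^\LL_\lambda(\x),\\
MU^*(\Omega_0SO)&\cong{\Gamma'}^*_{MU}\cong\Gamma^\LL(\x)
=\prod_{\lambda\in\SP}\LL\,P^\LL_\lambda(\x).
\end{align*}
\end{theorem}

\begin{proof}
The isomorphisms and presentations are Propositions \ref{prop:AB}, \ref{prop:id}, \ref{prop:coh} and \ref{prop:dual}, and the bases are Theorem \ref{thm:basis}. The four maps are induced by loop maps, so they are homomorphisms of Hopf algebras. Their tensor squares, completed in cohomology, are again injective. In homology this holds because all the modules are free. In cohomology it holds because $\theta\otimes\theta$ is rationally onto $A\otimes_\LL A$ and $B\otimes_\LL B$. So each coproduct is the restriction of that of $\Lambda_\LL(\y)$ or $\Lambda^\LL(\x)$.
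\end{proof}

\subsection{Concluding remarks}
\begin{enumerate}
\item \emph{Other theories.} Let $E$ be a complex oriented theory with $E_*$ torsion-free. For an even space $Y$ we have $E_*(Y)=E_*\otimes_\LL MU_*(Y)$ and $E^*(Y)=\Hom_\LL(MU_*(Y),E_*)$. The presentations and the splitting in Proposition \ref{prop:AB} survive this change of rings. By the proof of Theorem \ref{thm:basis}, the $\hp_{[\lambda]}$ with $\lambda\in\SP$ form a basis of $B$, and the $\hq_{[\lambda]}$ are triangular in this basis with diagonal entries $2^{\ell(\lambda)}$. So the inclusion $A\subset B$ and its transpose stay injective over $E_*$. The proof of Proposition \ref{prop:coh} then applies unchanged. This gives the identifications for $E$ in \cite[Propositions 3.11 and 3.12]{NN16}.

\item \emph{Factorial functions.} Let $\bb=(b_1,b_2,\ldots)$ be further variables of degree $-1$. The functions $P^\LL_\lambda(\x|\bb)^+$ and $Q^\LL_\lambda(\x|\bb)$ of \cite{NN16} are the limits over even $n$ of \eqref{eq:S} with
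\[
g_k(t)=\prod_{i=1}^{\lambda_k}(t\pf b_i)
\quad\text{and}\quad
g_k(t)=[2](t)\prod_{i=1}^{\lambda_k-1}(t\pf b_i),
\]
respectively. By Lemma \ref{lem:cancel}, the limits exist and are power series in $\bb$ with coefficients in $\Gamma^\LL(\x)$ and $\Gamma^\LL_+(\x)$, respectively. They have order at least $|\lambda|$ in $(\x,\bb)$, so infinite $\LL[[\bb]]$-linear combinations of them converge. At $\bb=0$ they reduce to the formal bases of Theorem \ref{thm:basis}. Solving for the coefficients in one $\bb$-degree after another, we see that they are formal $\LL[[\bb]]$-bases of $\Gamma^\LL(\x)[[\bb]]$ and $\Gamma^\LL_+(\x)[[\bb]]$. This is \cite[Corollary 4.27]{NN16}, obtained without the vanishing property or localization.

\item \emph{The prime $2$.} Lemma \ref{lem:int} uses that $[2](t)$ is nonzero modulo $2$, and some such input is necessary. For the additive law over $\Z$, the function $2P_{(2,1)}$ satisfies both conditions defining $\Gamma^\LL_+(\x)$, whereas $Q_{(2,1)}=4P_{(2,1)}$.
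\end{enumerate}

\end{document}
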